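\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Hubs in superlinear preferential attachment]{On the number of hubs in a superlinear preferential attachment graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the preferential attachment graph in which each new vertex is joined to $m\geq 2$ distinct old vertices, drawn successively with probability proportional to the power $\gamma>1$ of their degrees. When $m=1$, one vertex is known to take nearly all the edges, and one might expect $m$ such vertices in general.

We show that a.s. a finite set of hubs takes nearly all the edges and shares them equally, but that the number of hubs can be random and larger than $m$. There are exactly $K$ hubs with positive probability if and only if $K\geq m$ and $\gamma<\gamma_K$, for explicit thresholds $\infty=\gamma_m>\gamma_{m+1}>\cdots$ decreasing to $1$. We also find the a.s. growth of the number of vertices of each degree, with constants that depend on the number of hubs.
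\end{abstract}

\maketitle

\section{Model and Results}

Preferential attachment schemes build a network one vertex at a time, linking each newcomer to old vertices with a bias toward those of high degree \cite{BA}. When the bias grows faster than linearly in the degree, the edges condense on very few vertices. This effect is well understood for trees, where a newcomer brings one edge. Networks with cycles are usually modeled by letting it bring several edges, to different vertices. It is the condensation in these graphs that we describe here.

The model is as follows. Fix an integer $m\geq 1$ and an exponent $\gamma>1$. Let $G_{m+1}$ be the complete graph on $\{1,\ldots,m+1\}$, and write $d_v(n)$ for the degree of $v$ in $G_n$. Given $G_n$, draw $m$ of its vertices one after another, each time choosing among those not yet drawn with probability proportional to $d_v(n)^\gamma$. Equivalently, draw with replacement until $m$ different vertices have appeared. Call the resulting set $A_{n+1}$, and form $G_{n+1}$ by joining a new vertex $n+1$ to each element of $A_{n+1}$. Then $G_n$ is a simple graph on $n$ vertices, and
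\begin{equation}\label{conservation}
m\leq d_v(n)<n,\qquad \sum_{v=1}^n\big(d_v(n)-m\big)=m(n-m-1).
\end{equation}
Let $Z_k(n)$ be the number of vertices of degree $k$ in $G_n$, and let $\Phi_k(n)=\sum_{l\geq k}Z_l(n)$. We call $v$ a \emph{hub} if $d_v(n)\to\infty$, and denote the set of hubs by $H$.

\medskip
{\it One edge.} For $m=1$, Krapivsky, Redner and Leyvraz \cite{KRL} predicted a single hub, and that $Z_{1+j}(n)$ has order $n^{1-j(\gamma-1)}$ as long as this exponent is positive. Oliveira and Spencer \cite{OS} proved that the hub is unique and identified the limit tree. Sethuraman and Venkataramani \cite{SV} proved that the degree of the hub is asymptotic to $n$, and obtained a.s. limits and fluctuations for the counts. Later work has treated more general weights and random fitnesses \cite{GI,Iyer,IL,Lod}. It concerns trees, and relies largely on an embedding in a continuous time branching process.

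\medskip
{\it Several edges.} For $m\geq2$, this embedding is not available. Krapivsky and Krioukov \cite{KK} studied superlinear growth with several edges by non-rigorous rate equations. Their reference picture is an `open book', in which $m$ vertices are adjacent to nearly all the others. This is the natural guess: the strongest vertex takes the first edge of each newcomer, the strongest of the rest takes the second, and so on. We know of no rigorous description of the limit.

\medskip
The purpose of this article is to give such a description, for all $m\geq 2$ and $\gamma>1$. The open book turns out to be the a.s. limit only when $\gamma$ is at least an explicit threshold, which is $8/5$ for $m=2$ and grows like $m/\log m$. Below the threshold, more than $m$ hubs can coexist forever. The reason is that a vertex cannot be drawn twice in one step, so additional weight is worth less to a leading vertex than to a trailing one.

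The closest phenomenon known to us is the localization of strongly vertex-reinforced random walk on a complete graph, where Bena\"im, Raimond and Schapira \cite{BRS} found a similar sequence of thresholds; see also \cite{HHKR} for urns on graphs. As in those works, we use stochastic approximation. Three further difficulties arise here. The number of competing vertices is unbounded. The equilibria of the limiting dynamics are not explicit, and we classify the stable ones through two inequalities for sampling without replacement. Finally, the vertices of small degree perturb the drift by an amount of order $n^{1-\gamma}$. For $\gamma$ near $1$ this is too large for the usual theorems on avoidance of unstable points, such as \cite{Pem}, and we give a coupling argument in their place.

Several devices are borrowed. The potential \eqref{psi} is familiar from random utility models and learning in games \cite{HS}. For the use of the {\L}ojasiewicz inequality in stochastic approximation, see \cite{Tadic}. Comparing two nearby trajectories at a saddle point is an idea used in optimization \cite{Jin}. Our derivation of the degree counts follows \cite{SV}.

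\subsection{Results}

From now on, $m\geq2$. For $K\geq m$, let
\begin{equation}\label{thresholds}
h_K=\sum_{l=0}^{m-1}\frac1{K-l},\qquad \gamma_K=\frac{m(K-1)}{K(K-m)\,h_K},
\end{equation}
with $\gamma_m=\infty$. These thresholds decrease strictly to $1$, as one sees from
\begin{equation}\label{monotone}
\frac1{\gamma_K}=\Big(1-\frac{m-1}{(K-1)(K-m+1)}\Big)\cdot\frac1m\sum_{l=0}^{m-1}\frac{K-m+1}{K-l}.
\end{equation}

\begin{theorem}\label{hub_thm}
Let $m\geq 2$ and $\gamma>1$.

\noindent (1) Almost surely, $H$ is finite, the degrees of all other vertices are bounded by one finite random constant, and
$$\lim_{n\to\infty}\frac{d_v(n)}{n}=\frac m{|H|}\qquad\text{for every } v\in H.$$

\noindent (2) We have $P(|H|=K)>0$ if and only if $K\geq m$ and $\gamma<\gamma_K$.
\end{theorem}

The number of hubs determines the rest of the graph to leading order. Define the random constants
$$\rho=\Big(\frac{|H|}m\Big)^\gamma h_{|H|},\qquad a_0=1,\qquad a_j=\prod_{i=1}^j\frac{\rho\,(m+i-1)^\gamma}{1-i(\gamma-1)}\quad\text{for } 1\leq j<\frac1{\gamma-1}.$$

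\begin{theorem}\label{count_thm}
Almost surely, the following hold for integers $j\geq0$.
\begin{itemize}
\item[(a)] If $j(\gamma-1)<1$, then $Z_{m+j}(n)/n^{1-j(\gamma-1)}\to a_j$.
\item[(b)] If $j(\gamma-1)=1$, then $Z_{m+j}(n)/\log n\to\rho\,(m+j-1)^\gamma a_{j-1}$.
\item[(c)] If $j(\gamma-1)>1$, then $\Phi_{m+j}(n)$ is bounded.
\end{itemize}
Also, for each $m$-element subset $A$ of $H$, the fraction of vertices of $G_n$ whose set of neighbors is exactly $A$ tends to $\binom{|H|}{m}^{-1}$.
\end{theorem}

The exponents are those found for trees in \cite{KRL,SV}. The constants, in contrast, need not be deterministic.

\begin{cor}\label{book_cor}
There are a.s. exactly $m$ hubs if and only if
$$\gamma\geq\gamma_{m+1}=\frac{m^2}{(m+1)\big(\frac12+\frac13+\cdots+\frac1{m+1}\big)}.$$
For smaller $\gamma$, the a.s. limits
$$\lim_{n\to\infty}\frac1n\max_v d_v(n)=\frac m{|H|},\qquad \lim_{n\to\infty}\frac1{n^\gamma}\sum_vd_v(n)^\gamma=\frac{m^\gamma}{|H|^{\gamma-1}}$$
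are nondegenerate random variables. As $\gamma\downarrow1$, the largest possible number of hubs is asymptotic to $(m-1)/(2(\gamma-1))$.
\end{cor}

We remark that Theorem \ref{hub_thm} includes the critical values $\gamma=\gamma_K$, where linearization does not decide the outcome. We do not compute the probabilities $P(|H|=K)$.

\section{Proofs}

Sections \ref{sec:sampling} and \ref{sec:ineq} concern a single sample, and identify the stable ways of sharing edges. In Section \ref{sec:finite} we show that $H$ is finite, and in Section \ref{sec:conv} that the normalized degrees converge. Section \ref{sec:excluded} rules out the unstable limits. The main results are assembled in Section \ref{sec:final}.

Throughout, $\F_n=\sigma(G_{m+1},\ldots,G_n)$, and $c,C$ are positive constants which may change from line to line. In a.s. estimates they may depend on the realization. We often use the following form of the conditional Borel--Cantelli lemma \cite{Freedman}.
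\begin{itemize}
\item[(BC)] Let $(Y_k)$ be adapted, nonnegative and uniformly bounded. Almost surely, $\sum Y_{k+1}$ and $\sum E[Y_{k+1}|\F_k]$ either both converge or both diverge, and in the second case the ratio of their partial sums tends to $1$.
\end{itemize}

\subsection{Successive sampling}\label{sec:sampling}

Let $I$ be a finite set with $|I|\geq m$ and weights $w_i=e^{\theta_i}$. Give each $i$ a clock which rings at time $T_i=E_i/w_i$, where the $E_i$ are independent standard exponentials. Let $T_{(1)}<T_{(2)}<\cdots$ be the ordered times. The first $m$ clocks to ring have the law of $m$ successive draws without replacement.

Let $\pi_i(w)$ be the probability that $i$ is in this sample. Then $\sum_i\pi_i=m$, and $\pi_i$ is a rational function of $w$, analytic on $(0,\infty)^I$ and homogeneous of degree $0$. Define
\begin{equation}\label{psi}
\Psi(w)=E\Big[\max_{|A|=m}\sum_{i\in A}(\theta_i-\log E_i)\Big]=-\sum_{l=1}^mE\log T_{(l)}.
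\end{equation}
The function $\Psi$ is convex in $\theta$, and does not decrease when $I$ is enlarged. The maximum is a.s. attained only at the sample, so $\partial\Psi/\partial\theta_i=\pi_i$. Hence $\Psi$ is analytic, and the matrix $\Gamma_{ij}=\partial\pi_i/\partial\theta_j$ is symmetric with zero row sums.

List the elements by decreasing weight, breaking ties by label, and let $S_l$ be the total weight in positions $l,l+1,\ldots$. If $i^*$ is the element in position $m$, then
\begin{equation}\label{basic}
\pi_i\leq\frac{mw_i}{S_m}\ \text{ for all } i,\qquad \pi_{i^*}\geq\frac{w_{i^*}}{S_m},\qquad \Psi\leq m+\sum_{l=1}^m\log S_l.
\end{equation}
Indeed, the weight available at each draw is at least $S_m$. Next, $i^*$ is sampled if it rings first among the positions $m,m+1,\ldots$. Finally, $T_{(l)}$ is at least the first ring among the positions $l,l+1,\ldots$, which is exponential with rate $S_l$, and $-E\log E_i<1$.

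\subsection{Two inequalities, and the stable equilibria}\label{sec:ineq}

Suppose $|I|=K>m$. Fix $j\in I$ and the weights on $I'=I\setminus\{j\}$, and let $\theta=\log w_j$ vary. Let $T$ be the time of the $m$th ring in $I'$, and put $Y=e^\theta T$. Then $\pi_j=1-Ee^{-Y}$. Define
\begin{equation}\label{ell}
\ell(\theta)=\log\frac{\pi_j}{m-\pi_j},\qquad\text{so that}\qquad \ell'(\theta)=\frac{m\,\Gamma_{jj}}{\pi_j(m-\pi_j)}.
\end{equation}

\begin{proposition}\label{concave}
We have $\ell''(\theta)<0$ for all $\theta$.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $N$ be the number of points in $[0,T)$ of an independent Poisson process of rate $e^\theta$. Put $p_r=P(N=r)=E[Y^re^{-Y}]/r!$ and $p=p_0$. Then $\pi_j=1-p$, $\pi_j'=p_1$ and $\pi_j''=p_1-2p_2$. Since $\ell'>0$ and $m-\pi_j\geq1+p$,
$$\frac{\ell''}{\ell'}=\frac{\pi_j''}{\pi_j'}-\frac{\pi_j'}{\pi_j}+\frac{\pi_j'}{m-\pi_j}\leq1-\frac{2p_2}{p_1}-\frac{2p\,p_1}{1-p^2}.$$
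It is therefore enough to show that $2p_2>R(p_1)$, where $R(y)=y-2py^2/(1-p^2)$.

{\it Step 2.} We claim that
\begin{equation}\label{twobounds}
2p_2>p_1^2/p\qquad\text{and}\qquad p_2\geq p\,(1-p-p_1).
\end{equation}
The first bound is the Cauchy--Schwarz inequality, which is strict as $Y$ is not constant.

For the second, condition on $N\geq2$ and on the set $A$ of clocks in $I'$ which have rung by the second Poisson point. The time remaining until $T$ is the $(m-|A|)$th ring among fresh clocks indexed by $I'\setminus A$. This is no later than the $m$th ring among fresh clocks indexed by all of $I'$. Hence $P(N=2\,|\,N\geq2)\geq P(N=0)$, as claimed.

{\it Step 3.} Let $y_0=p(1-p^2)/(1+p^2)$. For $y\geq y_0$ we have $R(y)\leq y^2/p$, with equality at $y_0$. So the first bound in \eqref{twobounds} settles the case $p_1\geq y_0$.

Next, let $Q(y)=2p(1-p-y)-R(y)$. On $[0,y_0]$,
$$Q'(y)\leq-2p-1+\frac{4p^2}{1+p^2}<0,$$
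while
$$Q(y_0)=\frac{2p(1-p)^2}{1+p^2}-\frac{p(1-p^2)^2}{(1+p^2)^2}=\frac{p(1-p)^4}{(1+p^2)^2}>0.$$
Thus, if $p_1<y_0$, the second bound in \eqref{twobounds} gives $2p_2-R(p_1)\geq Q(p_1)>0$.
\end{proof}

The second inequality says that, when $j$ becomes heavier, the heaviest of its rivals does not lose ground relative to the others.

\begin{proposition}\label{share}
If $i$ has the largest weight in $I'$, then $\pi_i/(m-\pi_j)$ is nondecreasing in $\theta$.
\end{proposition}

\begin{proof}
For $A,O\subset I'$, write $w^A=\prod_{k\in A}w_k$, and let $e_r(O)$ be the sum of $w^A$ over the $r$-element subsets of $O$. For a function $\chi$ on $r$-element sets, let $[\chi]_{r,O}$ be its average over these subsets, with weights $w^A$. Call $\chi$ \emph{increasing} if it does not decrease when an element is replaced by one at least as heavy.

{\it Step 1.} If $\chi$ is increasing, $i\notin O$ and $|O|\geq r\geq1$, then
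\begin{equation}\label{swap}
[\chi]_{r,O}\leq[\chi(\,\cdot\cup\{i\})]_{r-1,O}.
\end{equation}
This is a case of Efron's monotonicity theorem \cite{Efron}; here is a direct proof. We must show that
$$\sum_{|A|=r-1,\ |A'|=r}w^Aw^{A'}\big(\chi(A\cup\{i\})-\chi(A')\big)\geq0.$$
Group the pairs by $U=A\cap A'$ and $D=A\triangle A'$, where $|D|=2s-1$, say. Within a group, $w^Aw^{A'}$ is constant, $A\setminus U$ runs over the $(s-1)$-subsets of $D$, and $A'\setminus U$ runs over the $s$-subsets. Deleting a uniform element from a uniform $s$-subset leaves a uniform $(s-1)$-subset. Putting $i$ in place of the deleted element does not decrease $\chi$. So each group has a nonnegative sum.

{\it Step 2.} Let $\pi_i^0$ be the probability that $i$ is among the first $m$ to ring in $I'$. We claim that
\begin{equation}\label{hajek}
\pi_i^0\geq\frac{w_i\,e_{m-1}(I'\setminus\{i\})}{e_m(I')}.
\end{equation}
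This is part of a conjecture of H\'ajek proved by Yu \cite{Yu}, and it also follows from Step 1. If $|I'|=m$, both sides equal $1$. Otherwise, let $W$ be the total weight of $I'$. The sample from $I'$ equals $A$ with probability $w^A\varphi(A)$, where
$$\varphi(A)=\sum_{\text{orderings }(k_1,\ldots,k_m)\text{ of }A}\ \prod_{l=1}^m\big(W-w_{k_1}-\cdots-w_{k_{l-1}}\big)^{-1}$$
is increasing. By \eqref{swap} with $O=I'\setminus\{i\}$, the odds that $i\in A$ are at least what they would be with $\varphi$ constant. This is \eqref{hajek}.

{\it Step 3.} Let $\lambda(t)$ be the conditional probability, given $T=t$, that the $m$th clock to ring in $I'$ is $i$. We claim that
\begin{equation}\label{last}
\lambda(t)\leq\pi_i^0/m\qquad\text{for all } t>0.
\end{equation}
The function $\chi(A)=\prod_{l\in A}(e^{w_lt}-1)/w_l$ is increasing. The density of the event that the $m$th ring occurs at time $t$ and belongs to $k$ is
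$$e^{-Wt}\,w_k\,e_{m-1}(I'\setminus\{k\})\,[\chi]_{m-1,I'\setminus\{k\}}.$$

The last factor is smallest when $k=i$. To see this, take $k\neq i$, let $O=I'\setminus\{i,k\}$, and put $\alpha_0=[\chi]_{m-1,O}$ and $\alpha_l=[\chi(\,\cdot\cup\{l\})]_{m-2,O}$. For $l\in\{i,k\}$,
$$[\chi]_{m-1,O\cup\{l\}}=\frac{e_{m-1}(O)\,\alpha_0+w_l\,e_{m-2}(O)\,\alpha_l}{e_{m-1}(O)+w_l\,e_{m-2}(O)},$$
where the terms with $e_{m-1}(O)$ are absent if $|O|=m-2$. We have $\alpha_k\leq\alpha_i$ and $w_k\leq w_i$, and $\alpha_0\leq\alpha_i$ by \eqref{swap}. So the value at $l=k$ is at most the value at $l=i$, as required.

Since $\sum_kw_ke_{m-1}(I'\setminus\{k\})=m\,e_m(I')$, the bound \eqref{last} now follows from \eqref{hajek}.

{\it Step 4.} Adding $j$ to $I'$ removes $i$ from the sample exactly when $i$ was the $m$th to ring and $T_j<T$. Hence, by \eqref{last},
$$\pi_i=\pi_i^0-E\big[\lambda(T)(1-e^{-Y})\big]\geq\frac{\pi_i^0}m\,(m-\pi_j).$$
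Differentiating the equality, and using \eqref{last} again,
$$-\pi_i'=E\big[\lambda(T)Ye^{-Y}\big]\leq\frac{\pi_i^0}m\,\pi_j'\leq\frac{\pi_i\,\pi_j'}{m-\pi_j}.$$
This says that $\pi_i/(m-\pi_j)$ has a nonnegative derivative.
\end{proof}

Now allow $|I|=K\geq m$. For $x\in(0,\infty)^I$, let $f(x)=\pi\big((x_v^\gamma)_{v\in I}\big)$. The possible limits of the normalized degrees will be fixed points of $f$. The Jacobian $J(x)$ of $f$ has entries $\gamma\Gamma_{uv}/x_v$, so it is self-adjoint for the inner product $\langle a,b\rangle_x=\sum_va_vb_v/x_v$. Let $\bar x=(m/K,\ldots,m/K)$, which is the only fixed point with equal coordinates.

\begin{proposition}\label{stability}
(a) If $f(x)=x$ and $x\neq\bar x$, then $J(x)$ has an eigenvalue larger than $1$.

(b) The matrix $J(\bar x)$ is $\gamma/\gamma_K$ times the orthogonal projection onto the vectors with coordinate sum zero.
\end{proposition}

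\begin{proof}
If $K=m$, then $f\equiv\bar x$ and both claims are trivial. Let $K>m$, let $x$ be a fixed point, and take $j\in I$. Put $a_v=x_v(\one_{\{v=j\}}-x_j/m)$. As $\Gamma$ has zero row sums and $\sum_vx_v=m$,
\begin{equation}\label{rayleigh}
\frac{\langle a,Ja\rangle_x}{\langle a,a\rangle_x}=\frac{\gamma\,\Gamma_{jj}}{x_j(1-x_j/m)}=\gamma\,\ell'(\theta_j),
\end{equation}
where $\theta_v=\gamma\log x_v$ and $\ell$ is as in \eqref{ell}.

For (a), choose $i,j$ with $x_j<x_i=\max_vx_v$. Raise $\theta$ from $\theta_j$ to $\theta_i$, keeping the other weights fixed. Along the way,
$$\log\frac{\pi_j}{\pi_i}=\ell(\theta)-\log\frac{\pi_i}{m-\pi_j}.$$
The left side equals $\log(x_j/x_i)$ at the start, and $0$ at the end by symmetry. Propositions \ref{share} and \ref{concave} give, in turn,
$$\log\frac{x_i}{x_j}\leq\ell(\theta_i)-\ell(\theta_j)<\ell'(\theta_j)\,\gamma\log\frac{x_i}{x_j}.$$
So the quotient \eqref{rayleigh} exceeds $1$.

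For (b), symmetry and the zero row sums show that $J(\bar x)$ is a multiple of the projection. By \eqref{rayleigh} and homogeneity, the multiple is $\gamma\ell'(0)$, computed with all weights on $I'$ equal to $1$. In that case $Ee^{-w_jT}=\prod_{l=1}^m(K-l)/(K-l+w_j)$. At $w_j=1$ this gives $\pi_j=m/K$ and $\Gamma_{jj}=(K-m)h_K/K$. Therefore
\begin{equation}\label{ellprime}
\ell'(0)=\frac{K(K-m)h_K}{m(K-1)}=\frac1{\gamma_K}.\qedhere
\end{equation}
\end{proof}

\subsection{Finitely many hubs}\label{sec:finite}

We return to the graph. Write $\pi_v(n)$, $\Psi(n)$ and $S_l(n)$ for the quantities of Section \ref{sec:sampling} with the weights $d_v(n)^\gamma$, $v\leq n$. Thus $\pi_v(n)=P(v\in A_{n+1}|\F_n)$. Let $v_n$ be the vertex in position $m$, and let $V(n)$ be its degree, which is nondecreasing in $n$.

\begin{proposition}\label{weight}
Almost surely, $\liminf_{n\to\infty}\log S_m(n)/\log n\geq\gamma$.
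\end{proposition}

\begin{proof}
{\it Step 1.} First, $V(n)\to\infty$ a.s. Indeed, suppose $V(n)$ is eventually equal to a finite value $V$. Then $S_m(n)=O(n)$, so by \eqref{basic} and (BC), $v_n\in A_{n+1}$ infinitely often. Each late occurrence raises a further vertex above degree $V$. This is impossible, as at most $m-1$ vertices exceed $V$.

{\it Step 2.} The sum of the logarithms of the $m$ largest degrees is nondecreasing and at most $m\log n$. It grows by at least $1/(V(k)+1)$ when $v_k\in A_{k+1}$. By \eqref{basic} and (BC), $\sum_{k<n}V(k)^{\gamma-1}/S_m(k)=O(\log n)$. With Step 1,
\begin{equation}\label{littleo}
\sum_{k<n}\frac1{S_m(k)}=o(\log n)\quad\text{a.s.}
\end{equation}

{\it Step 3.} Since $\Psi$ is convex in $\theta$ and does not decrease when a vertex is added,
\begin{equation}\label{psi_incr}
\Psi(k+1)-\Psi(k)\geq\gamma\sum_{v\in A_{k+1}}\frac{\pi_v(k)}{d_v(k)+1}.
\end{equation}
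Fix $d_0>m$. By \eqref{basic}, the sum of $\pi_v(k)$ over the vertices of degree below $d_0$ is at most $kmd_0^\gamma/S_m(k)$. By \eqref{conservation}, the sum of $d_v(k)+1$ over the other vertices is at most $mk(d_0+1)/(d_0-m)$. Applying the Cauchy--Schwarz inequality to the latter vertices, we find that the sum in \eqref{psi_incr} has conditional mean
$$\sum_v\frac{\pi_v(k)^2}{d_v(k)+1}\geq\frac{d_0-m}{d_0+1}\Big(\frac mk-\frac{2md_0^\gamma}{S_m(k)}\Big).$$
Sum over $k$, use \eqref{littleo} and (BC), and let $d_0\to\infty$. This gives
$$\liminf_{n\to\infty}\Psi(n)/\log n\geq m\gamma\quad\text{a.s.}$$
On the other hand, $S_l(n)\leq2mn^\gamma$ by \eqref{conservation}. So \eqref{basic} gives
$$\Psi(n)\leq(m-1)\gamma\log n+\log S_m(n)+C,$$
and the proposition follows.
\end{proof}

Put $\beta=(1+\gamma)/2$, and fix an integer $r$ with $r(\beta-1)\geq2$. Let $\mathcal E(v,s)$ be the event that $v$ reaches degree $m+r$ at some time $n$, while $S_m(k)\geq k^\beta$ for all $s\leq k<n$. Summing over the times of the first $r$ draws of $v$, and using \eqref{basic}, we have on $\{d_v(s)=m\}$ that
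\begin{equation}\label{firstmoment}
P\big(\mathcal E(v,s)\,|\,\F_s\big)\leq\Big(m(m+r)^\gamma\sum_{k\geq s}k^{-\beta}\Big)^r\leq Cs^{-2},
\end{equation}
with $C$ deterministic.

Let $x_v(n)=d_v(n)/n$ and $\xi_v(n+1)=\one_{\{v\in A_{n+1}\}}-\pi_v(n)$. Then
\begin{equation}\label{sa}
x_v(n+1)-x_v(n)=\frac{\pi_v(n)-x_v(n)+\xi_v(n+1)}{n+1}.
\end{equation}
The martingale series $\sum_kk^{1/3}\xi_v(k+1)/(k+1)$ is bounded in $L^2$, so it converges a.s. By summation by parts, $y_v(n):=x_v(n)+\sum_{k\geq n}\xi_v(k+1)/(k+1)$ satisfies a.s.
\begin{equation}\label{y}
y_v(n)=x_v(n)+O(n^{-1/3}),\qquad y_v(n+1)-y_v(n)=\frac{\pi_v(n)-x_v(n)}{n+1}.
\end{equation}
Throughout the rest of the proofs, $\delta=\min(1/3,\gamma-1)$.

\begin{proposition}\label{finite}
Almost surely, $m\leq|H|<\infty$, the degrees outside $H$ are uniformly bounded, and $\liminf_nx_v(n)>0$ for every $v\in H$. Also,
\begin{equation}\label{mass}
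S_m(n)\geq cn^\gamma\qquad\text{and}\qquad\sum_{v\in H}x_v(n)=m+O(n^{-\delta}).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{firstmoment}, only finitely many of the events $\mathcal E(v,v)$ occur. By Proposition \ref{weight}, $S_m(k)\geq k^\beta$ for all large $k$. Hence only finitely many vertices ever reach degree $m+r$. So $H$ is finite and the other degrees are uniformly bounded.

By \eqref{basic}, $\sum_{v\notin H}\pi_v(n)=O(n/S_m(n))\to0$. Applying (BC) for each of the countably many possible values of $H$, we get $\sum_{v\in H}x_v(n)\to m$. As each $x_v(n)<1$, it follows that $|H|\geq m$ and $V(n)\geq(1-o(1))n/|H|$. Hence $S_m(n)\geq cn^\gamma$. Then $\sum_{v\notin H}\pi_v(n)=O(n^{1-\gamma})$, and (BC) gives the second part of \eqref{mass}.

Suppose now that $\liminf_n x_v(n)=0$. By \eqref{basic} and \eqref{mass}, $\pi_v(n)\leq Cx_v(n)^\gamma$. So there is an $\eps>0$ such that $\pi_v(n)\leq x_v(n)/2$ whenever $x_v(n)\leq2\eps$. By \eqref{y}, for large $n$ with $y_v(n)\leq\eps$,
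$$y_v(n+1)\leq\Big(1-\frac1{2(n+1)}\Big)y_v(n)+Cn^{-4/3}.$$
Thus $y_v(n)$ eventually stays below $\eps$, and the recursion gives $x_v(n)=O(n^{-1/3})$.

Finally, if $x_v(n)=O(n^{-\alpha})$, then $\pi_v(n)=O(n^{-\gamma\alpha})$. By (BC), $x_v(n)=O(n^{-\gamma\alpha})$ when $\gamma\alpha<1$, and $d_v(n)$ is bounded when $\gamma\alpha>1$. Start from an $\alpha\in(0,1/3]$ such that $\gamma^l\alpha\neq1$ for all $l$. After finitely many iterations we find that $v\notin H$.
\end{proof}

\subsection{Convergence of the normalized degrees}\label{sec:conv}

Fix a deterministic finite set $I$ of vertices, with $|I|=K\geq m$, and an integer $B\geq m$. Let $\Omega_{I,B}$ be the event that $H=I$ and that no vertex outside $I$ ever has degree above $B$. By Proposition \ref{finite}, these countably many events cover a set of probability one. Write $x(n)$ and $y(n)$ for the vectors indexed by $I$.

Consider a time $n\geq\max I$ at which all degrees outside $I$ are at most $B$. Let $Z_k^o(n)$ count the vertices of degree $k$ outside $I$, and put
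$$X(n)=\big((d_v(n))_{v\in I},\,(Z^o_k(n))_{m\leq k\leq B}\big),\qquad u(n)=n^{-\gamma}\big(1,\,(Z_k^o(n))_{m\leq k\leq B}\big).$$
Note that $u(n)=O(n^{1-\gamma})$. The \emph{type} of a drawn vertex is its name if it lies in $I$, and its degree otherwise. The increment $X(n+1)-X(n)$ is determined by the sequence $\mathbf t$ of the $m$ types drawn.

The probability of $\mathbf t$ is a product of $m$ fractions. After dividing by $n^\gamma$, each numerator and denominator is a linear function of $(x_v(n)^\gamma)_{v\in I}$ and $u(n)$. At $u=0$, each denominator is the weight of the elements of $I$ not yet drawn, which is positive as $K\geq m$. Hence
\begin{equation}\label{types}
P(\mathbf t\,|\,\F_n)=q_{\mathbf t}\big(x(n),u(n)\big),
\end{equation}
where $q_{\mathbf t}$ is analytic in a neighborhood of $(0,\infty)^I\times\{0\}$. At $u=0$, the $q_{\mathbf t}$ describe successive sampling from $I$ with weights $x_v^\gamma$. In particular, uniformly for $x(n)$ in a compact subset of $(0,\infty)^I$,
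\begin{equation}\label{drift}
\pi_v(n)=f_v(x(n))+O(n^{1-\gamma}),\qquad v\in I.
\end{equation}

\begin{proposition}\label{converge}
Almost surely on $\Omega_{I,B}$, $x(n)$ converges to a fixed point of $f$ in $(0,\infty)^I$.
\end{proposition}

\begin{proof}
Let $F(x)=f(x)-x$ and $L(x)=\gamma^{-1}\Psi\big((x_v^\gamma)_{v\in I}\big)-\sum_vx_v$. Then $L$ is analytic and $\partial L/\partial x_v=F_v/x_v$. By Proposition \ref{finite}, $x(n)$ and $y(n)$ eventually lie in a compact subset of $(0,\infty)^I$. By \eqref{y} and \eqref{drift},
\begin{equation}\label{euler}
y(n+1)-y(n)=\frac{F(y(n))+O(n^{-\delta})}{n+1}.
\end{equation}
Taylor's formula then gives, for large $n$,
$$L(y(n+1))-L(y(n))\geq\frac{c|F(y(n))|^2-Cn^{-2\delta}}n.$$
Put $b_n=|F(y(n))|+n^{-\delta}$ and $U_n=L(y(n))-C_1n^{-2\delta}$. If $C_1$ is large, then $U_{n+1}-U_n\geq cb_n^2/n$ for large $n$. So $U_n$ eventually increases strictly to a finite limit $L^*$, and $L=L^*$ at every limit point of $y(n)$.

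The {\L}ojasiewicz inequality \cite{Loj} states that, if $L$ is real analytic near $x_0$, then $|L(x)-L(x_0)|^\vartheta\leq C|\nabla L(x)|$ near $x_0$, for some $\vartheta\in[1/2,1)$. Cover the limit points of $y(n)$ by finitely many such neighborhoods, and take the largest exponent. Then $s_n=L^*-U_n>0$ satisfies $s_n^\vartheta\leq Cb_n$ for large $n$. By concavity,
$$s_n^{1-\vartheta}-s_{n+1}^{1-\vartheta}\geq(1-\vartheta)s_n^{-\vartheta}(s_n-s_{n+1})\geq cb_n/n.$$
Hence $\sum b_n/n<\infty$. By \eqref{euler}, $y(n)$ converges, and $F$ vanishes at the limit. By \eqref{y}, $x(n)$ has the same limit.
\end{proof}

\subsection{Excluded limits}\label{sec:excluded}

We keep $I$ and $B$ fixed. Given a point $x^*$ and a radius $\eta>0$, call a time $n$ \emph{good} if $|x(n)-x^*|<\eta$ and all degrees outside $I$ are at most $B$.

\begin{proposition}\label{unequal}
Almost surely on $\Omega_{I,B}$, the limit of $x(n)$ is $\bar x$.
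\end{proposition}

\begin{proof}
Let $x^*\neq\bar x$ be a fixed point, so that $K>m$. We will find deterministic $\eta,c_0>0$ such that, at every large good time $n$ with $|x(n)-x^*|<\eta/2$,
\begin{equation}\label{escape}
P(\text{some time after $n$ is not good}\,|\,\F_n)\geq c_0.
\end{equation}
By L\'evy's zero--one law, it follows that, a.s. on $\Omega_{I,B}$, the limit of $x(n)$ is not in the open ball of radius $\eta/2$ about $x^*$. Countably many such balls cover all fixed points other than $\bar x$, so this suffices. All constants below are deterministic.

{\it Step 1.} On the space in which $X(n)$ takes values, use the inner product which is $\langle\cdot,\cdot\rangle_{x^*}$ on the coordinates in $I$ and Euclidean on the others. Extend $J=J(x^*)$ by zero; it remains self-adjoint. By Proposition \ref{stability}, we may choose $\kappa>1$ below the top eigenvalue of $J$. Write $D=D^++D^-$, where $D^+$ is the projection of $D$ on the eigenvectors with eigenvalue above $\kappa$. Choose $\eps>0$ so that all these eigenvalues are at least $\kappa+4\eps$.

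Consider two copies of the graph process, and a time $k$ which is good for both. Let $D=X(k)-\tilde X(k)$. Couple the next type sequences so that they agree with the largest possible probability, and let $\Delta$ be the resulting increment of $D$. The vectors $x(k)$ of the two copies differ by the $I$-coordinates of $D/k$, while the vectors $u(k)$ differ by $O(|D|k^{-\gamma})$. At $u=0$, the mean increment of $X$ is $f(x)$ on $I$ and is constant on the other coordinates. Apply the mean value theorem to \eqref{types}. For $\eta$ small and $k$ large, conditionally on the past,
\begin{equation}\label{linear}
\Big|E\Delta-\frac{JD}k\Big|\leq\frac{\eps|D|}k,\qquad E|\Delta|^2\leq\frac{C|D|}k,\qquad|\Delta|\leq C.
\end{equation}
The second bound holds because $\Delta=0$ when the type sequences agree.

{\it Step 2.} For a large constant $R$, define
$$\phi(D)=|D^+|-\sqrt{R^2+|D^-|^2}.$$
Suppose $\phi=\phi(D)\geq R$. Then $|D|\leq\sqrt2|D^+|$, $|\nabla\phi|\leq\sqrt2$, and
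$$\langle\nabla\phi,JD\rangle\geq(\kappa+4\eps)|D^+|-\kappa\sqrt{R^2+|D^-|^2}=\kappa\phi+4\eps|D^+|.$$
By \eqref{linear}, $\langle\nabla\phi,E\Delta\rangle\geq(\kappa\phi+\eps|D|)/k$.

On the segment from $D$ to $D+\Delta$, the function $\phi$ stays above $\phi(D)/2$ and its Hessian is $O(1/R)$. So the Hessian of $1/\phi$ there is $O(R^{-1}\phi(D)^{-2})$. By Taylor's formula and \eqref{linear}, if $R$ is large enough,
\begin{equation}\label{super}
E\frac1{\phi(D+\Delta)}\leq\frac1\phi-\frac{\kappa\phi+\eps|D|}{k\phi^2}+\frac{C|D|}{kR\phi^2}\leq\Big(1-\frac\kappa k\Big)\frac1\phi.
\end{equation}

{\it Step 3.} A top eigenvector of $J$ is supported on $I$, and its coordinates sum to zero since $\sum_vf_v=m$. Rounding a large multiple of it, we obtain an integer vector $D_0$ with the same two properties and $\phi(D_0)\geq4R$. Write $D_0$ as a sum of $M$ vectors of the form $\one_i-\one_j$, with $i\neq j$ in $I$.

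Start both copies from $G_n$, and run them independently for $M$ steps. At a large good time, every $m$-element subset of $I$ has probability at least $c$ of being drawn. The increment $\one_i-\one_j$ occurs if the copies draw $A\cup\{i\}$ and $A\cup\{j\}$, for a fixed $A\subset I\setminus\{i,j\}$ of size $m-1$. During such steps $x$ moves by $O(M/n)$, so the times remain good. Hence $D(n+M)=D_0$ with probability at least $c^{2M}$.

{\it Step 4.} On this event, continue with the coupling of Step 1 until the first time $\sigma$ which is not good for one of the copies, or at which $\phi(D)<R$. Afterwards, or if the event fails, run the copies independently. By \eqref{super},
$$W_k=\frac1{\phi(D(k\wedge\sigma))}\prod_{l=n+M}^{(k\wedge\sigma)-1}\Big(1-\frac\kappa l\Big)^{-1},\qquad k\geq n+M,$$
is a positive supermartingale, with initial value at most $1/(4R)$.

As $\phi(D(k))\leq Ck$ and $\kappa>1$, we have $W_k\to\infty$ on $\{\sigma=\infty\}$. So $\sigma<\infty$ a.s. If $\phi(D(\sigma))<R$, then $W_\sigma\geq1/R$, which has probability at most $1/4$. Thus, with probability at least $3/4$, one of the copies meets a time which is not good. Each copy has the law of the original process given $\F_n$, so \eqref{escape} holds with $c_0=3c^{2M}/8$.
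\end{proof}

It remains to exclude equal shares among too many hubs. The next argument covers the critical case as well.

\begin{proposition}\label{toomany}
If $K>m$ and $\gamma\geq\gamma_K$, then $P(\Omega_{I,B})=0$.
\end{proposition}

\begin{proof}
Take $x^*=\bar x$ in the definition of good times. For $a\neq b$ in $I$, let $g(n)=d_a(n)-d_b(n)$. By \eqref{types}, $\pi_a(n)-\pi_b(n)$ is an analytic function of $(x(n),u(n))$. By symmetry it vanishes when $x_a=x_b$. So it equals $(x_a-x_b)\mu_{ab}(x,u)$, with $\mu_{ab}$ analytic near $(\bar x,0)$. At large good times, therefore,
$$E[g(n+1)|\F_n]=\Big(1+\frac{\mu_n}n\Big)g(n),\qquad\mu_n=\mu_{ab}(x(n),u(n)).$$
By Proposition \ref{stability}, $\mu_{ab}(\bar x,0)=\gamma/\gamma_K\geq1$. Choose $\eta$ so small that, at large good times, $3/4\leq\mu_n\leq1+\gamma/\gamma_K$ and the conditional variance of $g(n+1)$ is bounded below. The latter is possible because $K>m$, so either of $a,b$ can be drawn without the other.

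{\it Step 1.} Fix a large $N$. From the first time $n\geq N$ which is not good, redefine $\mu_n=1$ and $g(n+1)=(1+1/n)g(n)\pm1$, with independent fair signs. Let $\Pi_n=\prod_{k=N}^{n-1}(1+\mu_k/k)$. Then $M_n=g(n)/\Pi_n$ is a martingale. Its increment at step $k$ is at most $2/\Pi_{k+1}$ in size, and has conditional variance at least $c/\Pi_{k+1}^2$. The bounds on $\mu_k$ give, with deterministic constants,
$$\frac{cn}{\Pi_n^2}\leq\sum_{k\geq n}\frac1{\Pi_{k+1}^2}\leq\frac{Cn}{\Pi_n^2}.$$
So $M_n$ converges to a limit $M_\infty$. By orthogonality and Burkholder's inequality,
$$E[M_\infty^2|\F_n]\geq c\Big(M_n^2+\frac n{\Pi_n^2}\Big),\qquad E[M_\infty^4|\F_n]\leq C\Big(M_n^2+\frac n{\Pi_n^2}\Big)^2.$$
The Cauchy--Schwarz inequality now gives $P(M_\infty\neq0|\F_n)\geq c^2/C$ for all $n$. By L\'evy's zero--one law, $M_\infty\neq0$ a.s.

On $\Omega_{I,B}$, all large times are good, by Proposition \ref{unequal}. Hence, a.s. on this event and for every pair $a\neq b$, the original difference $g(n)$ is asymptotic to a nonzero multiple of $\Pi_n$. In particular, the ranking of the hubs by degree is eventually fixed.

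{\it Step 2.} Let $a,b$ be the two lowest hubs in the final ranking. We claim that
\begin{equation}\label{repel}
\mu_n\geq1-O(n^{-\delta}).
\end{equation}
This implies $\Pi_n\geq cn$, and so $|g(n)|\geq cn$ for large $n$. As $x(n)\to\bar x$, we conclude that $P(\Omega_{I,B})=0$.

If $\gamma>\gamma_K$, then \eqref{repel} is clear. Let $\gamma=\gamma_K$. Rescale $x(n)$ to have coordinate sum $m$, and write the result as $\bar x+z$. By \eqref{mass}, $\mu_n=\mu_{ab}(\bar x+z,0)+O(n^{-\delta})$. The function $\mu_{ab}$ is symmetric in $x_a,x_b$, and symmetric in the remaining coordinates of $x$. So, for some constant $\alpha$,
\begin{equation}\label{cubic}
\mu_{ab}(\bar x+z,0)=1-\alpha(z_a+z_b)+O(|z|^2)\qquad\text{when }\textstyle\sum_vz_v=0.
\end{equation}
If $z_a\leq z_b$ are the two smallest coordinates, then $z_b\leq-z_a/(K-1)$ and $|z|\leq C|z_a|$. As $K\geq3$, this gives $z_a+z_b\leq-c|z|$. Thus \eqref{repel} follows once we know that $\alpha>0$.

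{\it Step 3.} To find the sign of $\alpha$, take $x=\bar x+z$ with all coordinates other than $x_a$ equal and with sum $m$. Put $s=\log(x_a/x_b)$. Then
$$x_a-x_b=\psi(s),\qquad f_a-f_b=\psi\big(\log(f_a/f_b)\big),\qquad\text{where }\ \psi(s)=\frac{m(e^s-1)}{e^s+K-1}.$$
With $\ell$ as in \eqref{ellprime},
$$\log(f_a/f_b)=\ell(\gamma s)-\ell(0)=s+\tfrac12\gamma^2\ell''(0)s^2+O(s^3).$$
Therefore $\mu_{ab}(x,0)=1+\frac12\gamma^2\ell''(0)s+O(s^2)$. Here $z_a+z_b=z_a(K-2)/(K-1)$ is, to first order, a positive multiple of $s$. Since $\ell''(0)<0$ by Proposition \ref{concave}, comparison with \eqref{cubic} gives $\alpha>0$.
\end{proof}

\subsection{Proofs of the main results}\label{sec:final}

\medskip\noindent
{\bf Proof of Theorem \ref{hub_thm}.}
Part (1) follows from Propositions \ref{finite}, \ref{converge} and \ref{unequal}. The necessity in part (2) follows from Propositions \ref{finite} and \ref{toomany}.

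For sufficiency, let $K\geq m$ and $\gamma<\gamma_K$, and put $I=\{1,\ldots,K\}$ and $B=m+r-1$. By Proposition \ref{stability}, there is an $\eta\in(0,m/(2K))$ such that, in the Euclidean inner product,
\begin{equation}\label{attract}
\langle x-\bar x,\,f(x)-x\rangle\leq0\qquad\text{for }|x-\bar x|<\eta.
\end{equation}
Suppose that, from the first time all of $I$ is present until a large time $N$, the sets drawn run cyclically through the $m$-element subsets of $I$. This has positive probability. It yields $|x(N)-\bar x|\leq C/N$, with every vertex outside $I$ of degree $m$. Condition on this event, and let $\sigma$ be the first time after $N$ which is not good, for the center $\bar x$ and radius $\eta$. The constants below do not depend on $N$.

For $N\leq n<\sigma$, we have $S_m(n)\geq cn^\gamma\geq n^\beta$. By \eqref{firstmoment}, the probability that $\sigma<\infty$ and some vertex outside $I$ has degree $m+r$ at time $\sigma$ is at most
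$$N\cdot CN^{-2}+\sum_{v>N}Cv^{-2}\leq C/N.$$
Also, by \eqref{sa}, \eqref{drift} and \eqref{attract}, for $N\leq n<\sigma$,
$$E\big[|x(n+1)-\bar x|^2\,\big|\,\F_n\big]\leq|x(n)-\bar x|^2+Cn^{-1-\delta}.$$
By optional stopping, the probability that $\sigma<\infty$ and $|x(\sigma)-\bar x|\geq\eta$ is at most $CN^{-\delta}/\eta^2$. For large $N$, then, $\sigma=\infty$ with positive probability. On this event $H=I$. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{count_thm}.}
Let $K=|H|$, and consider the sample $A_{n+1}$ given $\F_n$. By Theorem \ref{hub_thm}, with conditional probability tending to $1$, all the draws are hubs. If the first $l$ draws are hubs, where $0\leq l<m$, the weight left for the next draw is $(K-l+o(1))(mn/K)^\gamma$. In every case it is at least $cn^\gamma$, by \eqref{mass}. Hence, uniformly over $v\notin H$,
$$\pi_v(n)=(\rho+o(1))\,d_v(n)^\gamma\, n^{-\gamma}.$$
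For $k\geq m$, the increment $\Phi_{k+1}(n+1)-\Phi_{k+1}(n)$ is the number of vertices of degree $k$ in $A_{n+1}$. It lies in $[0,m]$, and its conditional mean is
\begin{equation}\label{rate}
(\rho+o(1))\,k^\gamma Z_k(n)\,n^{-\gamma}.
\end{equation}

We argue by induction, starting from $\Phi_m(n)=n$. Suppose that $(j-1)(\gamma-1)<1$ and $\Phi_{m+j-1}(n)\sim a_{j-1}n^{1-(j-1)(\gamma-1)}$. Since $Z_k\leq\Phi_k$, \eqref{rate} and (BC) give
$$\Phi_{m+j}(n)=O\Big(\sum_{l\leq n}l^{-j(\gamma-1)}\Big)=o\big(\Phi_{m+j-1}(n)\big).$$
Thus $Z_{m+j-1}(n)\sim\Phi_{m+j-1}(n)$, and the increments of $\Phi_{m+j}$ have conditional mean asymptotic to $\rho(m+j-1)^\gamma a_{j-1}n^{-j(\gamma-1)}$. Now apply (BC) again.

If $j(\gamma-1)<1$, we get $\Phi_{m+j}(n)\sim a_jn^{1-j(\gamma-1)}$, and the induction continues. If $j(\gamma-1)>1$, then $\Phi_{m+j}$ is bounded. If $j(\gamma-1)=1$, then $\Phi_{m+j}(n)\sim\rho(m+j-1)^\gamma a_{j-1}\log n$, and $\Phi_{m+j+1}$ is bounded because $\sum n^{-\gamma}\log n<\infty$. This proves (a)--(c).

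Finally, for each $m$-element subset $A$ of $H$, we have $P(A_{n+1}=A|\F_n)\to\binom Km^{-1}$ by \eqref{types}. The last claim follows from (BC), as $\Phi_{m+1}(n)=o(n)$. \qed

\medskip\noindent
{\bf Proof of Corollary \ref{book_cor}.}
The first two claims follow from Theorem \ref{hub_thm}, since the $\gamma_K$ decrease and the vertices outside $H$ have total weight $O(n)$. For the last, \eqref{monotone} gives $\gamma_K=1+(m-1)/(2K)+O(K^{-2})$ as $K\to\infty$. \qed

\section{Example}

We illustrate the results when $m=2$. The thresholds are
$$\gamma_K=\frac{2(K-1)^2}{(K-2)(2K-1)},\qquad\text{that is,}\qquad\gamma_3=\frac85,\quad\gamma_4=\frac97,\quad\gamma_5=\frac{32}{27},\ \ldots$$
The first of these can be checked by hand. Among three vertices with weights $1,1,w$, the third is in the sample with probability
$$\pi_3=1-\frac2{(1+w)(2+w)}.$$
At $w=1$, the derivative of $\log(\pi_3/\pi_1)$ with respect to $\log w$ is $5/8$. So a small relative advantage $\eps$ in degree earns a relative advantage of about $5\gamma\eps/8$ in new edges. When $\gamma<8/5$, the advantage erodes.

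Take now $\gamma=3/2$, which lies between $\gamma_4$ and $\gamma_3$. By Theorems \ref{hub_thm} and \ref{count_thm}, a.s. one of the following two outcomes occurs, and each has positive probability.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cccc}
$|H|$ & degree of each hub & $Z_2(n)$ & $Z_3(n)$ & $Z_4(n)$\\ \hline
$2$ & $\sim n$ & $\sim n$ & $\sim6\sqrt2\,n^{1/2}$ & $\sim27\sqrt6\,\log n$\\
$3$ & $\sim\frac23n$ & $\sim n$ & $\sim5\sqrt3\,n^{1/2}$ & $\sim\frac{225}8\sqrt6\,\log n$
\end{tabular}
\end{center}

In both cases only finitely many vertices reach degree $5$. The first outcome is the open book. In the second, each of the three pairs of hubs is the neighborhood of about $n/3$ vertices.

For larger $m$, additional hubs survive much stronger reinforcement. When $m=3$, for instance, $\gamma_4=27/13>2$, so even quadratic weights produce four hubs with positive probability.

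\begin{thebibliography}{99}
\bibitem{Freedman}
Freedman, D. (1973).
Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product.
{\it Ann. Probab.} {\bf 1,} 910--925.
\end{thebibliography}

\end{document}
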